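\documentclass[aps,prd,nofootinbib,11pt]{revtex4}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[1]
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\nn}{\nonumber}

\begin{document}

\title{UV stability and asymptotic freedom of the Higgs potential\\ in higher-derivative scalar field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The one-loop correction of a higher-derivative (HD) scalar to the potential of a Higgs field $\sigma$ is known to be positive at large $\sigma$. In the model where this was found, the quartic coupling runs into a Landau pole. We construct an HD sector for which the potential stays positive and perturbative up to arbitrarily large fields. It consists of one real and two complex gauge singlets, and the bosonic Euclidean action is real and non-negative. Under a symmetry assumption, it makes any gauge-Yukawa theory with asymptotically free gauge and Yukawa couplings and at least five real scalars totally asymptotically free, with a positive potential. For the Higgs doublet without hypercharge we give such a flow in closed form. Without gauge fields, the $O(N)$ model becomes asymptotically free and stable on an open set of couplings for every $N$. These flows persist at every finite loop order.
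\end{abstract}
\maketitle

\section{Introduction}

The quartic coupling of the standard model (SM) Higgs field is small near the Planck scale \cite{Degrassi}, so loops of new fields may decide the sign of the potential there. Quadratic gravity \cite{Stelle} supplies such fields, but some of them are ghosts. Abe, Inami and Izumi \cite{AII} studied the effect of a ghost in a simpler setting, a higher-derivative (HD) scalar $\phi$ coupled to a complex scalar $\sigma$. They found that the $\phi$ loop adds a positive multiple of $\sigma^4\ln\sigma$ to the effective potential \cite{CW}. The $\sigma$ and gauge loops and the renormalization group (RG) were left open.

A positive logarithm is also a positive term in the $\beta$-function, and it brings the Landau pole closer. To establish stability as $\sigma\to\infty$ in perturbation theory, we need the couplings to stay small while the potential stays positive. Ordinary scalar theories cannot be both stable and asymptotically free \cite{CG}; they are asymptotically free only with a negative quartic coupling \cite{Symanzik}. With non-Abelian gauge fields, total asymptotic freedom is possible, but it strongly restricts the matter content and the Yukawa couplings \cite{CEL,GISS,CSW}.

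HD scalars offer another route. The shift-symmetric HD scalar was renormalized in Refs.~\cite{Safari,Tseytlin}, and Holdom \cite{Holdom} showed that its cubic coupling makes it asymptotically free, even with a positive Euclidean action. Bateman and Turok \cite{BT} studied the case in which the Lagrangian is a perfect square. Anderson, Bateman, Herzog and Turok \cite{ABHT} renormalized Holdom's theory to three loops, and the perfect-square theory to six. These theories contain no Higgs field. The perfect square describes the conformal mode of $R^2$ gravity, whose coupling to general scalar matter was treated by Salvio and Strumia \cite{SS}. Quadratic gravity can also make the quartic couplings of particular models asymptotically free \cite{BKSVW,EJ}.

In this paper we show that a fixed set of HD scalars stabilizes the potential for any number of Higgs fields, with or without gauge and Yukawa interactions. Two ingredients are used. The coupling $\sigma^2\Box\phi$ gives a negative term in the $\beta$-function of the potential. Two complex HD scalars then control the running of $\phi$. They contribute like ordinary scalars with complex couplings, although their action is an absolute square. Their role resembles that of Pauli-Villars fields, but they remain in the theory. To our knowledge, this construction and the two results of Sec.~\ref{sec3} are new.

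Section~\ref{sec2} defines the model and the stability conditions. Section~\ref{sec3} gives the $\beta$-functions and the results on the potential, and Sec.~\ref{sec4} contains the conclusions. The calculations are shown in Appendix~\ref{appA}, and higher loops are treated in Appendix~\ref{appB}. We use the Euclidean metric and minimal subtraction. A dot denotes $d/dt$, where $t=(16\pi^2)^{-1}\ln(\mu/\mu_0)$.

\section{Model of higher-derivative scalar fields coupled to Higgs fields}
\label{sec2}

We start from a renormalizable theory of $N$ real scalars $\sigma$ with a quartic potential $U(\sigma)$. It may contain gauge fields and fermions, whose Lagrangian, including the Yukawa terms, is $\mathcal L_{\rm gY}$. We add a real field $\phi$ and two complex fields $\chi_1,\chi_2$. They are dimensionless gauge singlets, and each has a shift symmetry. With $X:=(\partial_\mu\phi)^2$,
\begin{align}
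\mathcal L={}&\tfrac12(\Box\phi)^2+\kappa X\Box\phi+hX^2
+\sum_{\alpha=1,2}\bigl|\Box\chi_\alpha+4\zeta_\alpha\,\partial_\mu\phi\,\partial_\mu\chi_\alpha\bigr|^2\nn\\
&+\tfrac12(D_\mu\sigma)^2+(\sigma\cdot\eta\sigma)\Box\phi+(\sigma\cdot\xi\sigma)X+U(\sigma)+\mathcal L_{\rm gY}.
\label{L}
\end{align}
Here $\kappa$ and $h$ are real, $\eta$ and $\xi$ are real symmetric matrices, and $\zeta_1,\zeta_2$ are complex. Dimensionful parameters do not enter the $\beta$-functions of these couplings, and we set them to zero.

Let $\mathcal G$ be the group of gauge and global symmetries of the original theory, including CP when it is conserved. We make one assumption.
\begin{itemize}
\item[(H)] $\mathcal G$ forbids the terms $\partial_\mu\phi\,J_\mu$ in which $J_\mu$ is a fermion current, a Chern-Simons current, or $\sigma\cdot\Omega D_\mu\sigma$ with $\Omega$ antisymmetric.
\end{itemize}
Then all $\mathcal G$-invariant $N\times N$ matrices are symmetric, and hence they commute. In particular, the scalar multiplets are pairwise inequivalent. Examples are the $O(N)$ model, and the SM or $SU(5)$ with scalars $\mathbf{24}+\mathbf 5$, with real third-generation Yukawa couplings. Under (H), the form \eqref{L} is preserved by renormalization at every order (Appendix~\ref{A3}).

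For any real number $e$, an integration by parts gives
\begin{align}
\mathcal L={}&\tfrac12\bigl(\Box\phi+\kappa X+e\sigma^2\bigr)^2
+\tfrac12\bigl(D_\mu\sigma-2(\eta-e)\sigma\,\partial_\mu\phi\bigr)^2
+\sum_\alpha|\cdots|^2+W_e+\mathcal L_{\rm gY},\nn\\
W_e:={}&\bigl(h-\tfrac12\kappa^2\bigr)X^2
+X\,\sigma\cdot\bigl[\xi-2(\eta-e)^2-\kappa e\bigr]\sigma+U-\tfrac12e^2\sigma^4 .
\label{squares}
\end{align}
We call the couplings \emph{stable} when both of the following hold.
\begin{itemize}
\item[(S1)] For some $e$, $W_e>0$ for all $(X,\sigma)\neq0$ with $X\ge0$.
\item[(S2)] For all $\sigma\ne0$ and $p\ge0$, the matrix
\begin{align}
\mathcal O(p,\sigma):=\begin{pmatrix}p^2+2\sigma\cdot\xi\sigma&-2p\,(\eta\sigma)^T\\-2p\,\eta\sigma&p^2+U''\end{pmatrix}
\end{align}
is positive definite, where $U''$ is the Hessian of $U$.
\end{itemize}
Condition (S1) makes the bosonic Euclidean action non-negative and $U$ positive. The matrix $\mathcal O$ is the fluctuation operator around a constant $\sigma$, after the fluctuation of $\phi$ is multiplied by $p$. Thus (S2) excludes unstable Euclidean modes. By homogeneity and compactness, both conditions are open. They are unchanged when $(\kappa,\eta)$ are multiplied by $c>0$ and $(h,\xi,U)$ by $c^2$.

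In the $O(N)$-symmetric case, $\eta$ and $\xi$ are numbers and $U=\lambda\sigma^4$. Then (S2) is equivalent to
\begin{align}
\xi>0,\qquad\lambda>0,\qquad\sqrt{\xi/2}+\sqrt{3\lambda}>|\eta| .
\label{S2}
\end{align}

\section{One-loop corrections and the improved effective potential}
\label{sec3}

\subsection{One-loop $\beta$-functions}

We define
\begin{align}
\rho:=\xi-2\eta^2,\qquad S_j:=\sum_{\alpha=1,2}\bigl(\zeta_\alpha^{\,j}+\bar\zeta_\alpha^{\,j}\bigr),\qquad
z:=10\kappa^2+4\,\tr\eta^2+8S_2 .
\end{align}
The calculation in Appendix~\ref{appA} gives
\begin{align}
\dot\zeta_\alpha&=-\tfrac12z\zeta_\alpha,\label{bz}\\
\dot\kappa&=20h\kappa+4\,\tr\eta\xi+16S_3-\tfrac32z\kappa,\label{bk}\\
\dot h&=20h^2+2\,\tr\xi^2+16S_4-2zh,\label{bh}\\
\sigma\cdot\dot\eta\sigma&=\sigma\cdot\bigl[(6\kappa+4\eta)\rho+\gamma\eta-\tfrac12z\eta\bigr]\sigma+2\,\tr(\eta U''),\label{be}\\
\sigma\cdot\dot\xi\sigma&=\sigma\cdot\bigl[(12h+4\xi)\rho+\gamma\xi-z\xi\bigr]\sigma+2\,\tr(\xi U''),\label{bx}\\
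\dot U&=\tfrac12\tr U''^2-4(\eta\sigma)\cdot U''\eta\sigma+2(\sigma\cdot\rho\sigma)^2+\tfrac12(\gamma\sigma)\cdot U'+b(\sigma).\label{bU}
\end{align}
The last two terms of Eq.~\eqref{bU} are the usual gauge and Yukawa terms. The matrix $\gamma$ is twice the anomalous dimension of $\sigma$ in the Landau gauge, and $b=\frac12{\rm Str}\,M^4(\sigma)$ is summed over vectors and fermions. The one-loop running of the gauge and Yukawa couplings is unchanged.

In the $O(N)$-symmetric case, $2\,\tr U''=8(N+2)\lambda\sigma^2$ and
\begin{align}
\dot\lambda=8(N+8)\lambda^2-48\eta^2\lambda+2\rho^2+2\gamma\lambda+b/\sigma^4 .
\label{bl}
\end{align}
The term $-48\eta^2\lambda$ is what allows a positive $\lambda$ to decrease.

Two checks are available when only $\phi$ and $\sigma$ are present. For $N=0$, Eqs.~\eqref{bk} and \eqref{bh} are those of Ref.~\cite{Holdom}, with $h=-\lambda_4$ and $\kappa=-\lambda_3$. For general $N$, the perfect-square locus $h=\kappa^2/2$, $\xi=\kappa\eta$ is preserved. On it, $a_1=-\kappa^2/8$, $a_2=-\kappa\eta/2$ and $a_3=\lambda-\eta^2/2$ obey
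\begin{align}
\dot a_1=80a_1^2+2Na_2^2,\quad
\dot a_2=a_2\bigl[32a_1+16a_2+8(N+2)a_3\bigr],\quad
\dot a_3=8(N+8)a_3^2+4a_2^2 .
\end{align}
These are the equations of the ordinary $O(2)\times O(N)$ model, as the equivalence found in Ref.~\cite{SS} requires.

\subsection{The Landau pole of the minimal model}

The model of Ref.~\cite{AII} has $N=2$, $\kappa=\eta=0$ and no $\chi_\alpha$. Its couplings are $\lambda_\sigma=8\lambda$ and $\xi_{\sigma\phi}=-4\xi$, and Eq.~\eqref{bh} shows that $h$ must be included. Equation~\eqref{bl} becomes
\begin{align}
\dot\lambda_\sigma=10\lambda_\sigma^2+\xi_{\sigma\phi}^2 .
\end{align}
The second term reproduces the correction $\xi_{\sigma\phi}^2\sigma_{\rm cl}^4\ln\sigma_{\rm cl}/32\pi^2$ found there. If $\lambda_\sigma(t_0)>0$, the one-loop solution diverges no later than $t_0+1/[10\lambda_\sigma(t_0)]$. In that model, therefore, perturbation theory cannot follow a positive potential to $\sigma\to\infty$.

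\subsection{Stability of the potential in gauge-Yukawa theories}

We first describe the improved potential. The determinant of $\mathcal O$ is a real polynomial in $p^2$, with roots $-M_i^2$. The scalar loops give
\begin{align}
\delta V=\frac1{64\pi^2}\sum_iM_i^4\Bigl(\ln\frac{M_i^2}{\mu^2}-\frac32\Bigr).
\end{align}
By (S2), no $M_i^2$ lies on the negative real axis, so $\delta V$ is real. The fields $\chi_\alpha$ do not contribute, because $\partial_\mu\phi=0$.

Suppose that $h,\xi,U$ and the squares of the other couplings are $O(1/t)$. We set $\mu=|\sigma|$ and denote the running field by $\bar\sigma$. Each multiplet in $\bar\sigma$ differs from that in $\sigma$ by a power of $t$. All squared masses, including those of vectors and fermions, are $O(\bar\sigma^2/t)$. The RG-improved one-loop potential is then
\begin{align}
V(\sigma)=U(\bar\sigma;t)+O\bigl(\bar\sigma^4\,t^{-2}\ln t\bigr),\qquad t=\frac{\ln(|\sigma|/\mu_0)}{16\pi^2}.
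\label{V}
\end{align}

A \emph{fixed flow} \cite{GISS} is a one-loop solution on which $h,\xi,U\propto1/t$ and the other couplings are proportional to $t^{-1/2}$. Vanishing Yukawa couplings are allowed, so every asymptotically free gauge theory has a fixed flow of its gauge and Yukawa couplings. Our main result is the following.

\medskip\noindent{\bf Result 1.} {\it Let $N\ge5$ and assume (H). Every fixed flow of the gauge and Yukawa couplings extends to a stable fixed flow of the theory \eqref{L}. At every finite loop order, the RG equations have a solution asymptotic to it, and along this solution
\begin{align}
V(\sigma)=\frac{U_*(\bar\sigma)}{t}\,\bigl[1+o(1)\bigr]\to+\infty\qquad(|\sigma|\to\infty),
\label{main}
\end{align}
where $U_*$ is a positive definite quartic form.}
\medskip

If $N<5$, the result applies after adding $5-N$ ordinary singlets in the vector representation of a global $O(5-N)$. The doublet and the $O(N)$ models are treated below without this addition.

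To derive Result 1, we write $\gamma=\gamma_0/t$ and $b=b_0/t^2$. For $\zeta_\alpha\neq0$, Eq.~\eqref{bz} requires $z=1/t$. We introduce a parameter $Z>0$ by
\begin{align}
\bar\eta:=\frac{\tr\eta}{N}=\frac1{\sqrt{Zt}} .
\end{align}
From here on we measure $\kappa,\eta,\zeta_\alpha$ in units of $\bar\eta$, and $h,\xi,\rho,U$ in units of $\bar\eta^2$. Equations~\eqref{be}--\eqref{bU} become
\begin{align}
&\sigma\cdot\bigl[(6\kappa+4\eta)\rho+Z\gamma_0\eta\bigr]\sigma+2\,\tr(\eta U'')=0,\label{Fa}\\
&\sigma\cdot\bigl[(12h+4\xi)\rho+Z\gamma_0\xi\bigr]\sigma+2\,\tr(\xi U'')=0,\label{Fb}\\
&\tfrac12\tr U''^2-4(\eta\sigma)\cdot U''\eta\sigma+2(\sigma\cdot\rho\sigma)^2
+ZU+\tfrac12Z(\gamma_0\sigma)\cdot U'+Z^2b_0=0.\label{Fc}
\end{align}
The remaining equations only prescribe three power sums,
\begin{align}
8S_2&=Z-10\kappa^2-4\,\tr\eta^2,\nn\\
16S_3&=(Z-20h)\kappa-4\,\tr\eta\xi,\label{Fd}\\
16S_4&=(Z-20h)h-2\,\tr\xi^2 .\nn
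\end{align}

The gauge and Yukawa couplings enter only with factors of $Z$, which we are free to take small. At $Z=\kappa=0$, Eqs.~\eqref{Fa}--\eqref{Fc} have the $O(N)$-symmetric solution
\begin{align}
\eta=1,\quad h=0,\quad\lambda=\frac6K,\quad\rho=-2(N+2)\lambda,\quad\xi=\frac{2N(N-1)}K,\quad K:=N^2+5N+12 .
\label{base}
\end{align}
We regard $(\kappa,Z)$ as parameters, and $h$, $\xi$, $U$ and the traceless part of $\eta$ as unknowns. Appendix~\ref{A4} shows that the equations linearized at \eqref{base} are invertible. By the implicit function theorem, there is a real $\mathcal G$-invariant solution for all small $(\kappa,Z)$, depending continuously on them.

We next check stability. At \eqref{base},
\begin{align}
\bigl(\sqrt{\xi/2}+\sqrt{2\lambda}\bigr)^2-1=\frac{4\sqrt{3N(N-1)}-6N}{K}>0\qquad(N\ge5).
\end{align}
This implies Eq.~\eqref{S2}. It also allows us to choose $e$ with $0<1-\sqrt{\xi/2}<e<\sqrt{2\lambda}<1$. For this $e$, the coefficients of $X\sigma^2$ and $\sigma^4$ in $W_e$ are positive.

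It remains to make the coefficient of $X^2$ positive. At $Z=0$ and small $\kappa>0$, the solution is $O(N)$ symmetric, by local uniqueness. Subtracting $\xi$ times Eq.~\eqref{Fa} from Eq.~\eqref{Fb} gives $h=\kappa\xi/2$, and hence
\begin{align}
h-\tfrac12\kappa^2=\tfrac12\kappa(\xi-\kappa)>0 .
\end{align}
We fix such a $\kappa$. Since (S1) and (S2) are open conditions, they hold for all sufficiently small $Z>0$.

Appendix~\ref{A5} shows that the values \eqref{Fd} near \eqref{base} are the power sums of two non-real numbers $\zeta_1,\zeta_2$ and their conjugates. This completes the stable fixed flow. Appendix~\ref{B1} gives a solution asymptotic to it at any finite loop order, and Eq.~\eqref{V} then gives Eq.~\eqref{main}. This establishes Result 1.

As an explicit example, we take the SM with vanishing hypercharge coupling, so that $N=4$. We use the fixed flow with $g_2^2=3/(19t)$ and vanishing Yukawa couplings, on which
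\begin{align}
\gamma_0=-\frac92\cdot\frac3{19}=-\frac{27}{38},\qquad b_0=\frac9{32}\Bigl(\frac3{19}\Bigr)^2\sigma^4 .
\end{align}
Without HD fields, the equation for the quartic coupling on this flow has no real solution. With them, Eqs.~\eqref{Fa} and \eqref{Fb} are solved by $\rho=0$ and $48\lambda=-Z\gamma_0$, and Eq.~\eqref{Fc} gives $Z=228/7$. We choose $\kappa=h=1$. In the original units the solution is
\begin{align}
\lambda=\frac9{608\,t},\qquad\kappa=\eta,\qquad h=\frac\xi2=\eta^2=\frac7{228\,t},\qquad
S_2=\frac{23}{28}\eta^2,\quad S_3=-\frac{17}{14}\eta^3,\quad S_4=-\frac{17}{14}\eta^4 .
\label{SM}
\end{align}
Here $W_0=\frac12\eta^2X^2+\lambda\sigma^4$ and Eq.~\eqref{S2} holds, so the flow is stable. The required $\zeta_\alpha$ exist by Appendix~\ref{A5}. At one loop, Appendix~\ref{B1} also covers Yukawa couplings that fall with a power of $t$ faster than $t^{-1/2}$.

\subsection{Stability of the potential without gauge fields}

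Result 1 gives a trajectory, but it does not say that nearby trajectories behave in the same way. For pure scalar theories we can show this as well.

\medskip\noindent{\bf Result 2.} {\it Take the theory \eqref{L} with $O(N)$ symmetry, any $N\ge1$, and no gauge fields or fermions. At every finite loop order there is a non-empty open set of initial couplings for which the flow is stable at all higher scales and all couplings tend to zero. On this set,
\begin{align}
V(\sigma)=C\,\frac{\sigma^4}{(\ln|\sigma|)^{\nu}}\,\bigl[1+o(1)\bigr],\qquad C>0,\qquad\frac{48}{33}<\nu<\frac{48}{31},
\label{main2}
\end{align}
where $C$ and $\nu$ depend on the initial couplings.}
\medskip

For $N=2$, this is a completion of the model of Ref.~\cite{AII} with no Landau pole. The open set lies near the fixed flow
\begin{align}
\rho=\lambda=0,\quad\kappa=h=1,\quad Z=32,\quad S_2=2-m,\quad S_3=S_4=-m,\quad m:=\frac{2N-3}4,
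\label{base2}
\end{align}
written again in units of $\eta$. It solves Eqs.~\eqref{Fa}--\eqref{Fd}.

Near this flow, Eq.~\eqref{bl} reads $\dot\lambda\simeq-48\lambda/(Zt)$, which gives $\nu\simeq3/2$. The value lies between 1 and 2, and both bounds are used. Because $\nu>1$, the $\lambda^2$ term becomes negligible. Because $\nu<2$, neither the higher-loop terms in $\dot\lambda$ nor the remainder in Eq.~\eqref{V} can change the sign of the potential. The complete derivation is given in Appendix~\ref{B2}.

\section{Conclusions}
\label{sec4}

We have calculated the one-loop $\beta$-functions of HD scalars coupled to a gauge-Yukawa theory, and used them to follow the effective potential to infinite field values. The positive logarithm of Ref.~\cite{AII} gives stability only below a Landau pole. With the Lagrangian \eqref{L} the pole can be removed, and the potential stays positive, as shown in Eqs.~\eqref{main} and \eqref{main2}. The same three HD fields work for every Higgs sector that satisfies (H). They are ghosts, so there is no conflict with the theorem of Coleman and Gross \cite{CG}.

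The results are perturbative. They concern the UV $\beta$-functions at any finite loop order and the improved one-loop potential. We have not studied on-shell amplitudes, which contain additional infrared logarithms \cite{HoldomIR}, or the probability interpretation of the ghosts \cite{BT}. An Abelian gauge coupling keeps its Landau pole, and we have not matched the flow \eqref{SM} to the measured Higgs mass. Removing assumption (H) would require the running of the couplings $\partial_\mu\phi J_\mu$. These questions remain open.

\appendix

\section{Detailed calculations}
\label{appA}

We write the logarithmic divergence of the one-loop action as $-(16\pi^2)^{-1}\ln(\Lambda/\mu)\int d^4x\,B$. The coefficient of each operator in $\mathcal L$ then runs at the rate given by its coefficient in $B$, before the fields are rescaled.

\subsection{Loops of $\phi$ and $\sigma$}
\label{A1}

We substitute $\phi\to\phi+f$ and $\sigma\to\sigma+s$. After an integration by parts, the quadratic terms are
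\begin{align}
\mathcal L_2&=\tfrac12(\Box f)^2+\tfrac12T_{\mu\nu}\partial_\mu f\partial_\nu f+\tfrac12(\partial s)^2+\tfrac12s\cdot\mathcal Ms
+s\cdot\bigl(2\eta\sigma\,\Box f+4\xi\sigma\,\partial\phi\cdot\partial f\bigr),\nn\\
T_{\mu\nu}&=4\kappa(\delta_{\mu\nu}\Box\phi-\partial_\mu\partial_\nu\phi)+(4hX+2\sigma\cdot\xi\sigma)\delta_{\mu\nu}+8h\,\partial_\mu\phi\,\partial_\nu\phi,\\
\mathcal M&=2\eta\Box\phi+2\xi X+U''.\nn
\end{align}
The insertion $\eta\sigma$ has dimension one and the others have dimension two. The two mixing vertices occur an even number of times in a loop. Diagrams with one insertion are scaleless. So is the bubble with two $\eta\sigma$ vertices, because $\langle\Box f(x)\Box f(y)\rangle=\delta(x-y)$.

One diagram has total dimension three, namely the bubble with one mixing vertex of each kind. Let $G=1/[4\pi^2(x-y)^2]$. Since $\langle\Box f(x)f(y)\rangle=-G$, this bubble equals
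\begin{align}
8\!\int\!\!\!\int(\eta\sigma)(x)\cdot(\xi\sigma\,\partial_\mu\phi)(y)\,G\,\partial^y_\mu G
=-4\!\int\!\!\!\int(\eta\sigma)(x)\cdot\partial_\mu(\xi\sigma\,\partial_\mu\phi)(y)\,G^2 .
\end{align}
The divergent part of $G^2$ is $\delta(x-y)\ln(\Lambda/\mu)/8\pi^2$. The contribution to $B$ is therefore $4(\sigma\cdot\eta\xi\sigma)\Box\phi$.

All other divergent diagrams have total dimension four, so their insertions can be treated as constant. We set $n_\mu=p_\mu/|p|$, $a=T_{\mu\nu}n_\mu n_\nu$, $v=2\eta\sigma$ and $w=4\xi\sigma\,(n\cdot\partial\phi)$. Relative to the free theory, the logarithm of the determinant is
\begin{align}
\tr\ln\Bigl(1+\frac{\mathcal M}{p^2}\Bigr)+\ln\Bigl(1+\frac{a-v^2}{p^2}+\frac{v\cdot\mathcal Mv-w^2}{p^4}+\cdots\Bigr).
\end{align}
Its $p^{-4}$ term contributes
\begin{align}
\bigl\langle\tfrac12(a-v^2)^2+\tfrac12\tr\mathcal M^2-v\cdot\mathcal Mv+w^2\bigr\rangle
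\end{align}
to $B$, where the brackets denote the average over $n$. We use $\langle a\rangle=T_{\mu\mu}/4$ and $\langle a^2\rangle=[2T_{\mu\nu}T_{\mu\nu}+(T_{\mu\mu})^2]/24$. Under the integral, $(\partial_\mu\partial_\nu\phi)^2\to(\Box\phi)^2$ and $\partial_\mu\phi\,\partial_\nu\phi\,\partial_\mu\partial_\nu\phi\to-\frac12X\Box\phi$. We find
\begin{align}
\tfrac12\langle(a-v^2)^2\rangle&=5\kappa^2(\Box\phi)^2+20h\kappa X\Box\phi+20h^2X^2\nn\\
&\quad+(6\kappa\Box\phi+12hX)\,\sigma\cdot\rho\sigma+2(\sigma\cdot\rho\sigma)^2,\nn\\
v\cdot\mathcal Mv&=8(\sigma\cdot\eta^3\sigma)\Box\phi+8(\sigma\cdot\eta^2\xi\sigma)X+4(\eta\sigma)\cdot U''\eta\sigma,\\
\langle w^2\rangle&=4(\sigma\cdot\xi^2\sigma)X .\nn
\end{align}
The sum of all contributions is
\begin{align}
B={}&(5\kappa^2+2\,\tr\eta^2)(\Box\phi)^2+(20h\kappa+4\,\tr\eta\xi)X\Box\phi+(20h^2+2\,\tr\xi^2)X^2\nn\\
&+\bigl[\sigma\cdot(6\kappa+4\eta)\rho\sigma+2\,\tr\eta U''\bigr]\Box\phi
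+\bigl[\sigma\cdot(12h+4\xi)\rho\sigma+2\,\tr\xi U''\bigr]X\nn\\
&+\tfrac12\tr U''^2-4(\eta\sigma)\cdot U''\eta\sigma+2(\sigma\cdot\rho\sigma)^2 .
\label{B}
\end{align}

\subsection{Gauge and fermion loops}
\label{A2}

Gauge fields and fermions do not couple directly to $\phi$. In the Landau gauge, the vertex that mixes a vector with $s$ is proportional to $\partial_\mu\sigma$ and has dimension two. The vertex that mixes a fermion with $s$ has dimension $3/2$.

A loop containing a vector and an $s$ line needs two of the former vertices, and a loop containing a fermion and an $s$ line needs two of the latter. Any further $f$ line or $\phi$ insertion raises the dimension by at least two, and the loop converges. Divergences of $f$-$s$ loops with external gauge fields follow from Eq.~\eqref{B} by gauge invariance. Gauge fields and fermions therefore contribute only their usual terms, $b(\sigma)$ and the rescaling of $\sigma$ by $\gamma/2$. The one-loop gauge and Yukawa $\beta$-functions are unchanged.

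\subsection{Loops of $\chi_\alpha$ and renormalizability}
\label{A3}

Consider one field $\chi$, and let $\Delta:=\Box+4\zeta\,\partial\phi\cdot\partial$. Integration over $\chi$ gives $|\det\Delta|^{-2}$, and
\begin{align}
-\Delta=e^{-2\zeta\phi}\bigl(-\Box+2\zeta\Box\phi+4\zeta^2X\bigr)e^{2\zeta\phi}.
\end{align}
This is the determinant of two real scalars with squared mass $2\zeta\Box\phi+4\zeta^2X$ and two with the conjugate value. The fields $\chi_1$ and $\chi_2$ thus add
\begin{align}
4S_2(\Box\phi)^2+16S_3X\Box\phi+16S_4X^2
\end{align}
to $B$. The total coefficient of $\frac12(\Box\phi)^2$ is $z$. Normalizing $\phi$ adds $-nz/2$ times the coupling to the $\beta$-function of each coupling with $n$ factors of $\phi$. This gives Eqs.~\eqref{bk}--\eqref{bU}.

For diagrams with external $\chi$ lines, we replace $|\Delta\chi|^2$ by $|\pi|^2+i(\bar\pi\Delta\chi+\pi\overline{\Delta\chi})$, where $\pi$ is an auxiliary field of dimension two. There is no $\langle\pi\bar\pi\rangle$ propagator, and every vertex has one $\pi$-type leg and one $\chi$-type leg. An open line with $n$ vertices has $n$ legs of $\pi$ type and only $n-1$ propagators. At least one of its ends is therefore an external $\pi$ or $\bar\pi$.

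External $\chi$ and $\phi$ fields are always differentiated, so each open line carries dimension at least three. At any loop order, the only counterterms containing these fields are then $|\pi|^2$, $\bar\pi\Box\chi$, $\bar\pi\,\partial\phi\cdot\partial\chi$ and their conjugates. They are absorbed into $\pi$, $\chi$ and $\zeta$. In particular, no $|\partial\chi|^2\sigma^2$, $|\partial\chi|^2X$ or $|\partial\chi|^4$ term is needed. By (H), Eq.~\eqref{L} already contains all the shift-symmetric dimension-four terms without $\chi$. Its form is thus preserved.

To obtain the running of $\zeta$, it suffices to take $A_\mu=\partial_\mu\phi$ constant. The one-loop $\bar\pi\chi$ function at momentum $q$ is proportional to
\begin{align}
\int d^4l\;\frac{[\,l\cdot(l+q)]\,(q\cdot l)}{l^4\,[(l+q)^2-4i\zeta A\cdot(l+q)]}
\;\longrightarrow\;\frac14\bigl(-q^2+4i\zeta A\cdot q\bigr)\int\frac{d^4l}{l^4},
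\end{align}
where we kept the logarithmic divergence. It is proportional to $\Delta$ itself. Hence $\zeta$ runs only through the normalization of $\phi$, which gives Eq.~\eqref{bz}.

\subsection{The linearized fixed-flow equations}
\label{A4}

At the point \eqref{base}, the linearization of Eqs.~\eqref{Fa}--\eqref{Fc} commutes with $O(N)$. We decompose the variations into traceless tensors of rank 0, 2 and 4, and show that each sector has no kernel. We use $U''=4\lambda\sigma^2+8\lambda\sigma\sigma^T$. For any quartic form $H$ this gives
\begin{align}
\tr(U''H'')=4\lambda\sigma^2\,\tr H''+96\lambda H,\qquad\sigma\cdot H''\sigma=12H .
\end{align}

\emph{Rank 4.} For a harmonic variation $H$ of $U$, Eq.~\eqref{Fc} gives $(96\lambda-48)H=0$. Since $K>12$, we have $H=0$.

\emph{Rank 0.} Let the variations be $\rho_1,\lambda_1,h_1$. Equation~\eqref{Fa} gives $\rho_1=-2(N+2)\lambda_1$. Equation~\eqref{Fb} then gives $12\rho h_1=0$, and Eq.~\eqref{Fc} gives $(16K\lambda-48)\lambda_1=48\lambda_1=0$. All three vanish.

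\emph{Rank 2.} Let $\eta$, $\rho$ and $U$ vary by $E$, $F$ and $\sigma^2(\sigma\cdot Y\sigma)$, with $E,F,Y$ traceless. Then $\xi$ varies by $F+4E$. Using $4\rho+16\lambda=-8N\lambda$, the three equations are
\begin{align}
4F-8N\lambda E+4(N+4)Y&=0,\nn\\
4\xi F-8N\lambda(F+4E)+4(N+4)\xi Y&=0,\\
[\,8(N+16)\lambda-48\,]Y-96\lambda E+4\rho F&=0 .\nn
\end{align}
The first two give
\begin{align}
F=(\rho-2)E,\qquad Y=\frac{2(N^2+17N+24)}{(N+4)K}\,E .
\end{align}
In the third we insert
\begin{align}
8(N+16)\lambda-48=-\frac{48(N^2+4N-4)}K,\qquad
4\rho(\rho-2)-96\lambda=\frac{96(N^3+7N^2+16N-24)}{K^2},
\end{align}
and obtain
\begin{align}
-\frac{192N(5N^2+22N-6)}{(N+4)K^2}\,E=0 .
\end{align}
Thus $E=F=Y=0$.

The linearization is injective, and so is its restriction to $\mathcal G$-invariant tensors. The invariant unknowns and equations are equal in number, because $h$ takes the place of the trace of $\eta$. The restriction is therefore invertible.

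\subsection{The couplings $\zeta_1$ and $\zeta_2$}
\label{A5}

By Newton's identities, the four roots of
\begin{align}
Q(x):=x^4-\tfrac12S_2x^2-\tfrac13S_3x+\tfrac18S_2^2-\tfrac14S_4
\end{align}
have power sums $0,S_2,S_3,S_4$. If $Q>0$ on the real axis, the roots have the required form $\zeta_1,\bar\zeta_1,\zeta_2,\bar\zeta_2$. This condition is open in the $S_j$. We check it in the three cases used in the text.

At the point \eqref{base}, Eq.~\eqref{Fd} gives $S_2=-N/2$, $S_3=-N\xi/4$ and $S_4=-N\xi^2/8$. Hence
\begin{align}
Q=x^4+N\Bigl(\frac{x^2}4+\frac{\xi x}{12}+\frac{\xi^2}{32}\Bigr)+\frac{N^2}{32}>0 .
\end{align}
For the flow \eqref{SM},
\begin{align}
Q=\Bigl(x^2-\frac12\Bigr)^2+\Bigl[\frac{33}{56}x^2+\frac{17}{42}x+\frac{865}{6272}\Bigr]>0,
\end{align}
since the bracket has a negative discriminant. For the flow \eqref{base2},
\begin{align}
Q=\Bigl(x^2-\frac12\Bigr)^2+\Bigl[\frac m2x^2+\frac m3x+\frac{m^2-2m+2}8\Bigr].
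\end{align}
If $N\ge2$, then $m>0$ and the discriminant of the bracket is $-m\bigl(\frac14m^2-\frac{11}{18}m+\frac12\bigr)<0$. If $N=1$, then $Q=(x^2-\frac58)^2+\frac18x^2-\frac1{12}x+\frac{23}{128}>0$.

\section{Higher-loop corrections}
\label{appB}

We give weight 1 to $\kappa,\eta,\zeta_\alpha$ and the gauge and Yukawa couplings, and weight 2 to $h,\xi,U$. The $L$-loop term in the $\beta$-function of a coupling of weight $j$ is a polynomial of weight $j+2L$. We keep any finite number of these terms.

\subsection{Persistence of a fixed flow}
\label{B1}

We use the standard Lyapunov-Perron method \cite{CL}. Multiply each coupling of weight $j$ by $t^{j/2}$, and let $y$ be the deviation of the result from the fixed flow. With $r=\ln t$, the RG equations are
\begin{align}
\frac{dy}{dr}=Jy+R(y,r),\qquad|R|\le C\bigl(|y|^2+e^{-cr}\bigr),\qquad|\partial_yR|\le C\bigl(|y|+e^{-cr}\bigr).
\end{align}
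Here $J$ is a constant matrix and $c=1$. The same form, with some $c>0$, holds at one loop when the gauge and Yukawa couplings are given functions that approach their fixed flow with power corrections in $t$.

Choose $0<a<c$ such that no eigenvalue of $J$ has real part $-a$. Let $P_-$ and $P_+$ be the spectral projections onto the eigenvalues with real parts below and above $-a$. Consider the map
\begin{align}
y(r)\mapsto\int_{r_0}^r\!dr'\,e^{J(r-r')}P_-R(y(r'),r')-\int_r^\infty\!dr'\,e^{J(r-r')}P_+R(y(r'),r')
\end{align}
on the unit ball of the norm $\|y\|=\sup_{r\ge r_0}e^{ar}|y(r)|$. The two integral operators are bounded in this norm, uniformly in $r_0$. On the ball, both $\|R\|$ and the Lipschitz constant of $R$ tend to zero as $r_0\to\infty$. For large $r_0$ the map is therefore a contraction of the ball.

Its fixed point solves the RG equations and satisfies $y=O(t^{-a})$. Since stability is an open condition, this solution is stable for all large $t$.

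\subsection{Derivation of Result 2}
\label{B2}

We measure the couplings in units of $\eta$, set $\epsilon=\eta^2$, and let a prime denote $d/d\tau$, where $d\tau=\epsilon\,dt$. With $Z=10\kappa^2+4N+8S_2$ and $\omega:=(6\kappa+4)\rho+8(N+2)\lambda$, Eqs.~\eqref{bz}--\eqref{bU} become
\begin{align}
\epsilon'&=(2\omega-Z)\epsilon,\qquad\zeta_\alpha'=-\omega\zeta_\alpha,\nn\\
\kappa'&=20h\kappa+4N(2+\rho)+16S_3-(Z+\omega)\kappa,\nn\\
h'&=20h^2+2N(2+\rho)^2+16S_4-(Z+2\omega)h,\\
\rho'&=\bigl[12h+4\rho-8-24\kappa+8(N+2)\lambda-2\omega\bigr]\rho-16(N+2)\lambda,\nn\\
\lambda'&=\bigl[8(N+8)\lambda+Z-48-2\omega\bigr]\lambda+2\rho^2 .\nn
\end{align}
Higher loops add $O(\epsilon^2)$ to $\epsilon'$ and $O(\epsilon)$ to the other equations. We work in a small neighborhood of the point \eqref{base2} with $\epsilon=0$, in which $31<Z<33$.

The vector $v=(\rho,\lambda,\epsilon)$ obeys $v'=Av$, where the matrix $A$ depends continuously on the couplings. At \eqref{base2}, $A$ is upper triangular with diagonal $(-20,-16,-32)$. As long as the solution stays in a sufficiently small neighborhood, we thus have
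\begin{align}
|v(\tau)|\le C|v(0)|\,e^{-15\tau},\qquad\epsilon(\tau)\le\epsilon(0)\,e^{-30\tau}.
\end{align}
Since $\zeta_\alpha'=O(|v|)$, the $\zeta_\alpha$ move only by $O(|v(0)|)$.

At $v=0$ and fixed $\zeta_\alpha$, the Jacobian of the equations for $(\kappa,h)$ at \eqref{base2} is
\begin{align}
\begin{pmatrix}-32&20\\-20&8\end{pmatrix},
\end{align}
which has the double eigenvalue $-12$. For nearby $\zeta_\alpha$, these two equations therefore have an exponentially attracting zero that depends smoothly on $\zeta_\alpha$. The deviation from this zero is forced only by terms of order $|v|$. A solution that starts close enough to \eqref{base2} thus never leaves the neighborhood. Along it, $\zeta_\alpha$, $\kappa$ and $h$ converge exponentially, and $Z\to Z_\infty$ with $31<Z_\infty<33$.

We now restrict the initial values to the open set
\begin{align}
0<\lambda_0\ll1,\qquad|\rho_0|<\lambda_0,\qquad0<\epsilon_0<\lambda_0^2 .
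\end{align}
The last equation of the system then has the form $\lambda'=c(\tau)\lambda+O(\lambda_0^2e^{-30\tau})$. Here $c>-17$, and $c$ converges exponentially to $Z_\infty-48$. Integration gives
\begin{align}
\lambda(\tau)=\exp\Bigl(\int_0^\tau c\,d\tau'\Bigr)\bigl[\lambda_0+O(\lambda_0^2)\bigr],
\end{align}
where the bracket converges to a positive limit. Hence $\lambda>0$ and $\rho^2/\lambda=O(\lambda_0)$ for all $\tau\ge0$.

Since $h-\kappa^2/2$ is close to $1/2$, the form $W_0=(h-\kappa^2/2)X^2+\rho X\sigma^2+\lambda\sigma^4$ is positive. This is (S1). The bound on $\rho^2/\lambda$ also gives $\sqrt{1+\rho/2}+\sqrt{3\lambda}>1$, which is (S2).

Finally, $\epsilon$ is asymptotic to a constant times $e^{-Z_\infty\tau}$, so $\epsilon\sim1/(Z_\infty t)$ and all couplings tend to zero. The quartic coupling itself is $\epsilon\lambda$. It is asymptotic to a positive constant times $e^{-48\tau}$, that is, to a positive constant times $t^{-\nu}$ with $\nu=48/Z_\infty$. The anomalous dimension of $\sigma$ vanishes at one loop, so $\bar\sigma/\sigma$ has a finite nonzero limit. Because $\nu<2$, the remainder in Eq.~\eqref{V} is subleading, and Eq.~\eqref{main2} follows.

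\end{document}
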